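\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmin}{\rho_{\min}}
\newcommand{\rmax}{\rho_{\max}}
\newcommand{\Kmin}{K_{\min}}
\newcommand{\Kmax}{K_{\max}}
\newcommand{\xin}{x_{\mathrm{init}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

\title{Sharp Guarantees for Discrete-time Lossless Convexification:\\
Violation Counts and Optimality Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
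Lossless Convexification (LCvx) replaces a nonconvex lower bound on the control magnitude by a convex relaxation. In discrete time, the relaxed solution can violate the bound. Luo, Echigo and A\c{c}\i kme\c{s}e showed that, in normal cases and after a random perturbation of controllable dynamics, this happens at no more than $n_x-1$ grid points, where $n_x$ is the state dimension. We determine the optimal count for every input dimension $n_u$. Without perturbation, controllability or Slater's condition, any optimal solution can be converted into one with at most $\lfloor (n_x-1)/n_u\rfloor$ violations in normal cases and $\lfloor n_x/n_u\rfloor$ in long-horizon cases. We also find the exact bound that a random perturbation gives for all optimal solutions. We then remove the violations entirely. For a zero-order hold discretization with sufficiently many intervals $N$, the nonconvex problem is feasible whenever its relaxation is. The two optimal values differ by $O(1/N)$ for one input, by $O(1/N^2)$ for several inputs, and by $O(1/(N^2\log N))$ for several inputs measured in the Euclidean norm. All three rates are optimal. In long-horizon cases with several inputs, the difference is zero.
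\end{abstract}

\section{Introduction}

Lossless Convexification (LCvx) handles a lower bound on the magnitude of a control input by moving that bound onto a slack variable. The resulting problem is convex. In continuous time, under controllability and transversality conditions, its solution respects the original bound almost everywhere \cite{AP07,AB11}. The technique originated in planetary landing, where an engine cannot be throttled below a minimum level; see \cite{Mal22} for a survey.

Computations take place on a temporal grid, and there the relaxed solution may fall below the bound. Luo, Echigo and A\c{c}\i kme\c{s}e \cite{LEA} quantified this effect. They separate \emph{long-horizon} cases, in which the best terminal cost is reachable at minimum input cost, from the remaining \emph{normal} cases. Their main theorem states that, for a normal and controllable problem satisfying Slater's condition, a small random perturbation of the eigenvalues leaves at most $n_x-1$ violations with probability one. Long-horizon cases are treated by a bisection search that changes the grid. Projecting the remaining violations onto the feasible input set misses the terminal constraint by $O(1/N)$ \cite[Theorem 23]{LEA}.

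Later work carries this count to other settings. Kiami \cite{Kiami} obtains $n_x+1$ violating vertices for piecewise linear controls. Luo, Spada and A\c{c}\i kme\c{s}e \cite{LSA} obtain $n_x-1$ violations under pointing constraints. When the input may also be switched off, they obtain $2n_x-2$ for planar inputs and leave higher dimensions open. In a different direction, Upadhyay, Ganguly and Chatterjee \cite{UGC} solve the relaxed problem over piecewise constant controls while enforcing state constraints at all times.

Two questions remain. First, the bound $n_x-1$ is known to be tight only for one input. In the landing example of \cite{LEA} it allows five violations, although at most one is observed. Second, a control with even one violation is infeasible. One would like a control on the same grid that satisfies every constraint exactly, together with the price of obtaining it. This paper answers both questions.

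\textbf{Statement of Contributions:}
First, we prove the bounds $\lfloor (n_x-1)/n_u\rfloor$ for normal cases and $\lfloor n_x/n_u\rfloor$ for long-horizon cases, and show that both are attained for all $n_x$ and $n_u$ (Theorem~\ref{thm:main}). The dynamics are not perturbed, and convexity and compactness are the only structure used. The same argument improves the counts of \cite{LSA} and covers their open case (Corollary~\ref{cor:pointing}).

Second, Theorem~\ref{thm:main} concerns a suitably selected optimal solution, so we also treat \emph{all} optimal solutions. Under the hypotheses and the perturbation of \cite{LEA}, the bound $n_x-1$ improves to $\mu-1$, where $\mu\le n_x-\rank B+1$ is the controllability index. We identify the exact bound for every affine family of perturbations that contains the scalar shifts (Theorem~\ref{thm:all}).

Third, we show that on fine grids all violations can be removed with the terminal constraint met exactly, and we determine the exact worst-case order of the increase in cost (Theorem~\ref{thm:gap}). In particular, exact losslessness is false in general for normal cases. It is true, on fine grids, for long-horizon cases with $n_u\ge2$.

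Several ingredients come from earlier work. Lemma~\ref{lem:reduce} is the standard null-space proof of the Shapley--Folkman lemma \cite{Starr}, and the count $\lfloor n_x/n_u\rfloor$ also follows from the facial refinements of that lemma in \cite{BT,DX}. Shapley--Folkman estimates of duality gaps go back to Aubin and Ekeland \cite{AE} and have order $1/N$ in our scaling. Dey and Xu \cite{DX} obtain $o(1/N)$ estimates under a smoothness condition, with perturbed coupling constraints. Our two-point correction is a variant of the identity $\partial K+\partial K=K+K$ for convex bodies \cite{FLZ}, and the logarithmic gain uses a theorem of Lenhart and Whitesides on closed linkages \cite{LW}. A small-step rank statement similar to Lemma~\ref{lem:rank} appears in \cite{PP}.

\textbf{Road map:}
Section~\ref{sec:background} states the problems. Section~\ref{sec:mechanism} gives two rank properties of the violating grid points, from which Section~\ref{sec:count} derives the violation bounds. Section~\ref{sec:gap} removes the violations. Section~\ref{sec:examples} contains the examples that prove sharpness. The longer proofs are in the Appendix.

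\subsection{Notation}
We write $[a,b]_{\mathbb N}$ for the integers from $a$ to $b$, $|S|$ for the size of a finite set, $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_p$ for the $p$-norm. The coordinate vectors are $\e_1,\e_2,\dots$, the identity matrix is $\mathrm{Id}$, and $\sign 0=0$. Matrices listed in parentheses are concatenated horizontally. A matrix with no columns has rank zero and full column rank. Logarithms are natural.

\section{Background}\label{sec:background}

With states $x_i\in\R^{n_x}$ and inputs $u_i\in\R^{n_u}$, the nonconvex problem of \cite{LEA} is

\smallskip\noindent\textbf{Problem 1}:
\[
\begin{array}{ll}
\displaystyle\min_{x,u} & m(x_{N+1})+\sum_{i=1}^N l_i(g(u_i))\\[2pt]
\text{s.t.} & x_{i+1}=Ax_i+Bu_i,\quad \rmin\le g(u_i)\le\rmax,\quad i\in[1,N]_{\mathbb N},\\
& x_1=\xin,\quad G(x_{N+1})=0.
\end{array}
\]
Its LCvx relaxation is

\smallskip\noindent\textbf{Problem 2}:
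\[
\begin{array}{ll}
\displaystyle\min_{x,u,\sigma} & m(x_{N+1})+\sum_{i=1}^N l_i(\sigma_i)\\[2pt]
\text{s.t.} & x_{i+1}=Ax_i+Bu_i,\quad \rmin\le\sigma_i\le\rmax,\quad g(u_i)\le\sigma_i,\quad i\in[1,N]_{\mathbb N},\\
& x_1=\xin,\quad G(x_{N+1})=0.
\end{array}
\]
Let $J_1^*$ and $J_2^*$ be the optimal values, equal to $+\infty$ for an infeasible problem. The following assumption is in force throughout.

\begin{assumption}\label{ass}
The functions $m$, $g$ and $l_i$ are finite and convex, each $l_i$ is strictly increasing on $[\rmin,\infty)$, and $G$ is affine. Moreover, $\rmin<\rmax$, the set $\{g\le\rmax\}$ is compact, and $g(u^\circ)<\rmin$ for some $u^\circ\in\R^{n_u}$.
\end{assumption}

If no such $u^\circ$ exists, the lower bound in Problem 1 is vacuous. Define
\[
\Kmin=\{g\le\rmin\},\qquad \Kmax=\{g\le\rmax\},\qquad U=\{\rmin\le g\le\rmax\}.
\]
By convexity, $\Kmin$ has interior $\{g<\rmin\}$ and boundary $\partial\Kmin=\{g=\rmin\}$.

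We eliminate $x$ and $\sigma$. Put $M_i=A^{N-i}B$ and $c_i(v)=l_i(\max\{\rmin,g(v)\})$. Each $c_i$ is convex and is constant on $\Kmin$. The terminal state and the cost of a sequence $u$ are
\[
X(u)=A^N\xin+\sum_{i=1}^N M_iu_i,\qquad J(u)=m(X(u))+\sum_{i=1}^N c_i(u_i).
\]

\begin{definition}
A sequence $u$ is \emph{admissible} if $u\in\Kmax^N$ and $G(X(u))=0$. Its \emph{violations} are the elements of $I(u)=\{i: g(u_i)<\rmin\}$. For an index set $I$, we write $M_I$ for the concatenation of the $M_i$, $i\in I$.
\end{definition}

Problem 2 minimizes $J$ over the admissible sequences, and Problem 1 minimizes $J$ over those without violations. Both feasible sets are compact. Clearly
\[
J_2^*\ge J_0:=\inf\{m(x):G(x)=0\}+\sum_{i=1}^N l_i(\rmin),
\]
where $J_0=-\infty$ is allowed.

\begin{definition}
A feasible Problem 2 is \emph{long-horizon} if $J_2^*=J_0$, and \emph{normal} if $J_2^*>J_0$.
\end{definition}

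This is the classification of \cite{LEA}: equality holds exactly when an optimal solution has $\sigma_i=\rmin$ for all $i$ and its terminal state minimizes $m$ on $\{G=0\}$.

\section{Mechanism of the Violations}\label{sec:mechanism}

A violating input can move in every direction at no cost. This has two consequences for the matrix $M_{I(u)}$. The first is that its null space can be used to remove violations.

\begin{lemma}[Reduction]\label{lem:reduce}
For every $u\in\Kmax^N$ there is a sequence $v$ such that $v_i=u_i$ for $i\notin I(u)$, $v_i\in\Kmin$ for $i\in I(u)$, $X(v)=X(u)$, $J(v)=J(u)$, and $M_{I(v)}$ has full column rank. It is found with at most $|I(u)|$ null-vector computations and line searches.
\end{lemma}

\begin{proof}
Suppose that $(w_i)_{i\in I(u)}$ is a nonzero null vector of $M_{I(u)}$. Replace $u_i$ by $u_i+tw_i$ for $i\in I(u)$, where $t>0$ is the first value at which one of these inputs reaches $\partial\Kmin$. Such a value exists because $\Kmin$ is compact. The terminal state and the stage costs are unchanged, and the set of violations shrinks strictly. Repeat until no null vector is left.
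\end{proof}

The second is that, in a normal case, the violating inputs cannot control the whole state. In \cite{LEA} this is derived from Lagrange multipliers. The primal proof below needs no constraint qualification.

\begin{lemma}\label{lem:normal}
If Problem 2 is normal and $u$ is any optimal solution, then $\rank M_{I(u)}\le n_x-1$.
\end{lemma}

\begin{proof}
Suppose that $M_{I(u)}$ has rank $n_x$. By normality, there is $x'$ with $G(x')=0$ and $m(x')+\sum_i l_i(\rmin)<J_2^*$. Choose $w$, supported on $I(u)$, with $\sum_i M_iw_i=x'-X(u^\circ,\dots,u^\circ)$, and put
\[
v_i=(1-\delta)u_i+\delta u^\circ+\delta w_i .
\]
Then $X(v)=(1-\delta)X(u)+\delta x'$, so $G(X(v))=0$. For small $\delta>0$, the inputs $v_i$ with $i\in I(u)$ lie in $\Kmin$, and the others are convex combinations of $u_i$ and $u^\circ$. Thus $v$ is admissible, and $c_i(v_i)\le(1-\delta)c_i(u_i)+\delta l_i(\rmin)$ for all $i$. Convexity of $m$ gives
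\[
J(v)\le(1-\delta)J_2^*+\delta\Big(m(x')+\sum_i l_i(\rmin)\Big)<J_2^*,
\]
a contradiction.
\end{proof}

\section{Violation Bounds for LCvx}\label{sec:count}

\subsection{The optimal count}

\begin{theorem}\label{thm:main}
If Problem 2 is feasible, it has an optimal solution $u$ with
\[
|I(u)|\le
\begin{cases}
\lfloor (n_x-1)/n_u\rfloor & \text{in the normal case},\\
\lfloor n_x/n_u\rfloor & \text{in the long-horizon case}.
\end{cases}
\]
Lemma~\ref{lem:reduce} produces such a solution from any optimal solution, and every extreme point of the optimal set satisfies the bound. Both bounds are attained for all $n_x,n_u\ge1$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:reduce} to an optimal solution. The result $u$ is optimal and satisfies $n_u|I(u)|=\rank M_{I(u)}$. This rank is at most $n_x$, and in the normal case it is at most $n_x-1$ by Lemma~\ref{lem:normal}. If $u$ is an extreme point of the optimal set, then $M_{I(u)}$ already has full column rank, since a null vector $w$ would make both $u\pm tw$ optimal for small $t$. Sharpness is shown in Section~\ref{sec:ex1}.
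\end{proof}

\begin{remark}
Both lemmas use only that $X$ is affine. Theorem~\ref{thm:main} therefore holds for time-varying dynamics and with known forcing terms such as gravity. The example of \cite[Section 6.2]{LEA} has $n_x=3$, $n_u=1$ and three violations before perturbation. Lemma~\ref{lem:reduce} brings this number down to at most two without changing $A$.
\end{remark}

The argument also applies to the two relaxations in \cite{LSA}. There $g=\|\cdot\|$ and $n_u\ge2$, and a unit vector $\xi$ and a constant $\gamma\in(0,1]$ are given. Problem 2 receives one of the following additional constraints.
\begin{itemize}
\item[(a)] $\xi^\top u_i\ge\gamma\sigma_i$. A violation is an index with $\|u_i\|<\rmin$.
\item[(b)] $\xi^\top u_i\ge\gamma\|u_i\|$. The input may be switched off, so a violation is an index with $0<\|u_i\|<\rmin$.
\end{itemize}

\begin{corollary}\label{cor:pointing}
Suppose that the relaxation is feasible and its value exceeds $J_0$. Then it has an optimal solution with at most $\lfloor(n_x-1)/(n_u-1)\rfloor$ violations in case (a), and at most $n_x-1$ violations in case (b).
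\end{corollary}

\begin{proof}
For a violation $i$, let $W_i=\xi^\perp$ in case (a) and $W_i=\R u_i$ in case (b). With $\sigma_i$ fixed, $u_i$ can move along $W_i$ in either direction, and it stays feasible until it ceases to be a violation. As in Lemma~\ref{lem:reduce}, we reach an optimal solution for which $(w_i)\mapsto\sum M_iw_i$ is injective on the product of the $W_i$.

This map is not onto $\R^{n_x}$. Otherwise we repeat the proof of Lemma~\ref{lem:normal} with $w_i\in W_i$, replacing $\sigma_i$ by $(1-\delta)\sigma_i+\delta\rmin$ and $u^\circ$ by $\rmin\xi$ in case (a) or by $0$ in case (b). For small $\delta$ this gives a feasible point of lower cost. Hence $\sum\dim W_i\le n_x-1$.
\end{proof}

\subsection{Bounds for every optimal solution}

The example of \cite{LEA} mentioned above shows that Theorem~\ref{thm:main} cannot hold for every optimal solution. We now determine what a perturbation achieves. The controllability index $\mu(A,B)$ is the least $k$ with $\rank(B,AB,\dots,A^{k-1}B)=n_x$, or $\infty$ if there is none. For a controllable pair,
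\[
\lceil n_x/n_u\rceil\le\mu(A,B)\le n_x-\rank B+1 .
\]
The zero-order hold discretization of a pair $(A_c,B_c)$ with step $h$ is
\begin{equation}\label{eq:zoh}
A=\exp(A_ch),\qquad B=\int_0^h\exp(A_c\tau)\,d\tau\,B_c .
\end{equation}

\begin{theorem}\label{thm:all}
Fix $N$. Let $\mathcal A$ be an affine space of pairs $(A,B)$ that contains a controllable pair and is invariant under the shifts $(A,B)\mapsto(A+t\,\mathrm{Id},B)$, $t\in\R$. Let $\nu$ be the minimum of $\mu$ on $\mathcal A$.
\begin{itemize}
\item[(i)] For almost every pair in $\mathcal A$, every optimal solution of every normal instance of Problem 2 has at most $\nu-1$ violations.
\item[(ii)] If $N\ge\nu-1$, then for every pair in $\mathcal A$, some normal instance has an optimal solution with at least $\nu-1$ violations.
\item[(iii)] Let $(A,B)$ be given by \eqref{eq:zoh} with $(A_c,B_c)$ controllable. Then, apart from finitely many $h$ in each bounded interval, every optimal solution of every normal instance has at most $\mu(A_c,B_c)-1$ violations.
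\end{itemize}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:all}.
\end{proof}

\begin{remark}
The perturbation of \cite[Theorem 20]{LEA} is $A+\sum_jq_j\Pi_j$, where the $\Pi_j$ are the spectral projections of $A$. (Conjugate eigenvalues must share their shift for this matrix to be real.) Since $\sum_j\Pi_j=\mathrm{Id}$, part (i) applies and gives at most $\mu(A,B)-1\le n_x-\rank B$ violations. The one-parameter perturbation $A+q\,\mathrm{Id}$ already gives this bound. If all entries of $A$ and $B$ are perturbed, then $\nu=\lceil n_x/n_u\rceil$, and every optimal solution has at most $\lfloor(n_x-1)/n_u\rfloor$ violations. Small perturbations cannot turn a normal problem into a long-horizon one, because a limit of admissible sequences of cost $J_0$ is admissible and has cost $J_0$.
\end{remark}

\begin{remark}
In the landing example of \cite{LEA}, $n_x=6$ and $n_u=3$. Any two of the blocks $M_i$ of this double integrator together have rank six. By Lemma~\ref{lem:normal}, every optimal solution of a normal instance has at most one violation, in agreement with the experiments reported there.
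\end{remark}

\section{LCvx without Violations}\label{sec:gap}

We now return to Problem 1 itself. Fix the data $A_c$, $B_c$, $t_f$, $\xin$, $m$, $G$, $g$, $\rmin$, $\rmax$ and a running cost $l_c$. For each $N$, let $h=t_f/N$, let $(A,B)$ be given by \eqref{eq:zoh}, and let $l_i=h\,l_c$. Put
\[
\varepsilon_N=
\begin{cases}
1/N & \text{if } n_u=1,\\
1/(N^2\log N) & \text{if } n_u\ge2 \text{ and } g=\|\cdot\|,\\
1/N^2 & \text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{thm:gap}
There are constants $C$ and $N_0$, depending only on the fixed data, such that the following hold for every $N\ge N_0$ for which Problem 2 is feasible.
\begin{itemize}
\item[(i)] Problem 1 is feasible, and $0\le J_1^*-J_2^*\le C\varepsilon_N$.
\item[(ii)] If $n_u\ge2$ and Problem 2 is long-horizon, then $J_1^*=J_2^*$.
\end{itemize}
None of the three rates in (i) can be improved, even for normal problems with controllable dynamics.
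\end{theorem}

\begin{proof}
See Appendices~\ref{app:gap} and~\ref{app:long} for (i) and (ii), and Section~\ref{sec:ex3} for sharpness.
\end{proof}

Theorem~\ref{thm:gap} needs nothing beyond Assumption~\ref{ass}. Its proof reserves a bounded number of grid points, removes the violations with a small terminal error, and cancels that error at the reserved points. The middle step determines the rate.

\begin{lemma}[Rounding]\label{lem:round}
There are constants $C_1$ and $N_1$, depending only on the fixed data, with the following property. Let $N\ge N_1$, and let $u\in\Kmax^N$ have at most $n_x$ violations. Let $R$ be a set of indices, disjoint from $I(u)$, whose elements are more than $\sqrt N$ apart. Then there is a sequence $v$ with $v_j=u_j$ for $j\in R$ and
\[
g(v_i)=\max\{\rmin,g(u_i)\}\ \text{ for all } i,\qquad \|X(v)-X(u)\|\le C_1\varepsilon_N .
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:round}.
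\end{proof}

The rounding leaves every stage cost unchanged. For one input it is a projection. For several inputs, a neighboring input slides along its level set so that the sum of the two inputs is preserved, which gains a factor $h$. For the Euclidean norm, spreading the correction over many neighbors gains a further factor $1/\log N$.

\section{Analytical Examples}\label{sec:examples}

In all examples, $\xin=0$, $\rmin=1$ and $\rmax=2$. The dynamics are controllable, and Slater's condition holds.

\subsection{Sharpness of the violation count}\label{sec:ex1}

Let $g=\|\cdot\|$, $l_i(\sigma)=\sigma$ and $N\ge n_x$. Define $A\e_j=\e_{j+n_u}$ and $B\e_j=\e_j$, where a coordinate vector of $\R^{n_x}$ with index above $n_x$ is read as zero. Then $X(u)$ consists of the first $n_x$ entries of the stacked vector $(u_N,u_{N-1},\dots,u_1)$.

With $m=0$ and $G(x)=x$, the problem is long-horizon, and the last $\lfloor n_x/n_u\rfloor$ inputs must vanish. Next let $k=\lfloor(n_x-1)/n_u\rfloor$, let $G(x)$ be the first $kn_u$ entries of $x$, and let $m(x)$ be the last entry. Then $J_0=-\infty$, so the problem is normal, and the last $k$ inputs must vanish. Since $\Kmax^N$ is compact, in both cases these inputs still have norm below $1$ after any sufficiently small perturbation of $(A,B)$. Thus no small perturbation improves the counts in Theorem~\ref{thm:main}.

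\subsection{Sharpness on fine grids}\label{sec:ex2}

The normal bound is also attained by sampled systems on arbitrarily fine grids. Let $k=\lfloor(n_x-1)/n_u\rfloor\ge1$, $N\ge n_x$, $g=\|\cdot\|$ and $l_c(\sigma)=\sigma$. The first input component drives a chain of $n_x-(n_u-1)k>k$ integrators, and each other component drives a chain of $k$ integrators. At the final time, the first $a$ states of chain $c$ are an invertible linear function of the moments $\sum_i i^bu_{i,c}$, $0\le b<a$.

Choose a set $I$ of $k$ grid indices and a polynomial $P$ of degree $k$ that vanishes on $I$ and satisfies $|P(i)|<1$ on $[1,N]_{\mathbb N}$. Put $u_i^*=\sign(P(i))\e_1$. Let $G$ fix the first $k$ states of every chain at the values produced by $u^*$. Choose the linear function $m$ with $m(X(u))=-h\sum_iP(i)u_{i,1}$. It involves the unconstrained $(k+1)$-th state of the first chain, so $J_0=-\infty$. We have
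\[
J(u)=h\sum_i\big(\max\{1,\|u_i\|\}-P(i)u_{i,1}\big).
\]
The input $u_i^*$ minimizes the $i$-th term, and it is the only minimizer when $i\notin I$. The moment constraints then determine the inputs on $I$ through a Vandermonde system. Hence $u^*$ is the unique optimal solution, and it has $k$ violations.

\subsection{Sharpness of the optimality gap}\label{sec:ex3}

Consider the double integrator $\ddot y=u$ in $\R^{n_u}$, with $t_f=1$, terminal constraint $\dot y(1)=0$, terminal cost $-y_1(1)$, $l_c(\sigma)=\sigma$, and $g=\|\cdot\|_p$ for some $1<p\le2$. Again $J_0=-\infty$. Let $N=2n+1\ge3$, and label the inputs by $k=n+1-i\in[-n,n]_{\mathbb N}$. The terminal constraint reads $\sum_ku_k=0$, and under this constraint $y_1(1)=h^2\sum_kku_{k,1}$. The admissible sequence $\sign(k)\e_1$ shows that $J_2^*\le h\sum_k(1-|k|h)$.

Let $u$ be feasible for Problem 1. Put $s_k=\|u_k\|_p-1\ge0$ and $d_k=\|u_k\|_p-\sign(k)u_{k,1}\ge0$. Then
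\begin{equation}\label{eq:excess}
J(u)-J_2^*\ge h^2D,\qquad D:=\sum_k\big((N-|k|)s_k+|k|d_k\big).
\end{equation}

If $n_u=1$, one sign occurs at least $n+1$ times. Since the inputs sum to zero, $\sum_k|u_k|\ge N+1$, that is, $\sum_ks_k\ge1$. Hence $D\ge N/2$.

If $n_u\ge2$, write $u_k=(u_{k,1},b_k)$. The constraint gives $u_{0,1}=\sum_{k\ne0}\sign(k)(d_k-s_k)$, so $|u_{0,1}|\le D$. Moreover, $\|b_k\|_p^p=\|u_k\|_p^p-|u_{k,1}|^p\le p2^{p-1}d_k\le4d_k$. H\"older's inequality yields
\[
\|b_0\|_p^p\le\Big(\sum_{k\ne0}\|b_k\|_p\Big)^p\le\Theta\sum_{k\ne0}|k|\,\|b_k\|_p^p\le4\Theta D,
\qquad \Theta:=\Big(\sum_{k\ne0}|k|^{-1/(p-1)}\Big)^{p-1}.
\]
Therefore $1\le\|u_0\|_p^p\le D^p+4\Theta D$, which forces $D\ge1/(1+4\Theta)$. For $p=3/2$ we have $\Theta\le\pi/\sqrt3<2$, and for $p=2$ we have $\Theta\le2+2\log N$. By \eqref{eq:excess}, for every odd $N\ge3$,
\[
J_1^*-J_2^*\ge
\begin{cases}
1/(2N) & \text{if } n_u=1,\\
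1/(9N^2) & \text{if } n_u\ge2,\ g=\|\cdot\|_{3/2},\\
1/\big(N^2(9+8\log N)\big) & \text{if } n_u\ge2,\ g=\|\cdot\|.
\end{cases}
\]
These lower bounds match the three rates in Theorem~\ref{thm:gap}.

\section{Conclusion}

The number of violations that discrete-time LCvx cannot avoid in a normal case is $\lfloor(n_x-1)/n_u\rfloor$ in the worst case, and reaching this number requires no change to the dynamics. On fine grids the violations can be removed altogether. The worst-case increase in cost has order $1/N$, $1/N^2$ or $1/(N^2\log N)$, according to the input dimension and the magnitude function. It vanishes for long-horizon problems with several inputs.

We have not computed the constants $C$ and $N_0$ of Theorem~\ref{thm:gap}, and our results do not cover state constraints along the trajectory. Both are natural subjects for further work.

\section{Appendix}

\subsection{Proof for Theorem~\ref{thm:all}}\label{app:all}

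\begin{lemma}\label{lem:rank}
Let $\mu(Y_0,B)=\nu<\infty$, let $p_1,\dots,p_\nu$ be distinct nonnegative integers, and let $Y_\epsilon\to Y_0$ as $\epsilon\to0^+$. Then, for small $\epsilon>0$,
\[
\rank\big((\mathrm{Id}+\epsilon Y_\epsilon)^{p_1}B,\dots,(\mathrm{Id}+\epsilon Y_\epsilon)^{p_\nu}B\big)=n_x .
\]
\end{lemma}

\begin{proof}
The matrix with entries $\binom{p_j}{b}$, $0\le b<\nu$, is row equivalent to a Vandermonde matrix. Hence there are numbers $c_{aj}$ such that, for $0\le a,b<\nu$, the sum $\sum_jc_{aj}\binom{p_j}{b}$ is $1$ if $a=b$ and $0$ otherwise. By the binomial theorem,
\[
\epsilon^{-a}\sum_jc_{aj}(\mathrm{Id}+\epsilon Y_\epsilon)^{p_j}B=Y_\epsilon^aB+O(\epsilon)\longrightarrow Y_0^aB .
\]
The limits together have rank $n_x$, and full row rank is an open condition.
\end{proof}

\begin{proof}[Proof for Theorem~\ref{thm:all}]
(i) For distinct $p_1,\dots,p_\nu\in[0,N-1]_{\mathbb N}$, let $S=(A^{p_1}B,\dots,A^{p_\nu}B)$. Then $\det(SS^\top)$ is a polynomial on $\mathcal A$. Choose $(A_0,B_0)\in\mathcal A$ with index $\nu$. Since $(A_0+t\,\mathrm{Id})^p=t^p(\mathrm{Id}+A_0/t)^p$, Lemma~\ref{lem:rank} shows that the polynomial is nonzero at $(A_0+t\,\mathrm{Id},B_0)$ for large $t$. Its zero set therefore has measure zero. Outside a finite union of such sets, $\rank M_I=n_x$ whenever $|I|\ge\nu$, and Lemma~\ref{lem:normal} gives the claim.

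(ii) Since $\mu(A,B)\ge\nu$, there is $\eta\ne0$ with $\eta^\top A^pB=0$ for $0\le p\le\nu-2$. Take $m(x)=\eta^\top x$ and $G\equiv0$, so that $J_0=-\infty$. Replacing the last $\nu-1$ inputs of an optimal solution by $u^\circ$ does not increase $J$.

(iii) Define $S$ as in (i), with $\nu=\mu(A_c,B_c)$. Write $A=\mathrm{Id}+hY_h$ and $B=\Gamma_hB_c$, where $\Gamma_h=\int_0^h\exp(A_c\tau)\,d\tau$. Then $Y_h\to A_c$, and $\Gamma_h$ commutes with $A$ and is invertible for small $h>0$. By Lemma~\ref{lem:rank}, the entire function $h\mapsto\det(SS^\top)$ is nonzero for small $h>0$. It thus has finitely many zeros in each bounded interval, and we conclude as in (i).
\end{proof}

\subsection{A lemma on linkages}\label{app:link}

We use the following theorem of Lenhart and Whitesides \cite{LW}. Consider closed polygonal chains in $\R^d$ with prescribed link lengths, where links may cross. Suppose that $d\ge3$, or that $d=2$ and the second and third longest links together are no longer than the sum of all the other links. Then any two configurations are joined by a continuous motion.

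\begin{lemma}\label{lem:link}
Let $n_u\ge2$ and $0<\rmin<\rmax$, and let $n$ be sufficiently large in terms of $n_x$ and $\rmax/\rmin$. Let $S\subset[1,n]_{\mathbb N}$ with $|S|\ge n-n_x$. Suppose that vectors in $\R^{n_u}$ satisfy $\|u_0\|<\rmin$ and $\rmin\le\|u_k\|\le\rmax$ for $k\in S$. Then there are vectors with $\|v_0\|=\rmin$ and $\|v_k\|=\|u_k\|$ for $k\in S$ such that
\[
\sum_{k\in S\cup\{0\}}(v_k-u_k)=0,\qquad \Big\|\sum_{k\in S}k(v_k-u_k)\Big\|\le\frac{8\rmin}{\log n}.
\]
\end{lemma}

\begin{proof}
All sums below run over $S$. Put $r_k=\|u_k\|$, $H=\sum1/k$ and $\Lambda=\sum k$. For large $n$,
\begin{equation}\label{eq:largen}
H\ge\max\{4,\tfrac12\log n\},\qquad \Lambda-n\ge4n\rmax/\rmin .
\end{equation}
Let $T$ be the product of the spheres $\{\|v_k\|=r_k\}$, $k\in S$, and define $F(v)=\sum kv_k$ on $T$. Choose orthonormal coordinates in which $F(u)=y\e_1$ with $y\ge0$.

\emph{Step 1: the nonempty fibers of $F$ are connected.}
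A point of $F^{-1}(z)$ is a closed chain with links $kv_k$ and, if $z\ne0$, a closing link $-z$. The second and third longest links have total length at most $2n\rmax$. The others have total length at least $\rmin\Lambda-2n\rmax\ge2n\rmax$. By \cite{LW}, any two points of the fiber are joined by a motion. If $z\ne0$, compose this motion with a continuous family of rotations, starting at the identity, that keeps the closing link equal to $-z$. The new motion stays in the fiber and ends at the desired point up to a rotation fixing $z$. These rotations form a connected group, so the fiber is connected.

\emph{Step 2: two configurations with distant sums.}
Put
\[
\beta_k^\circ=\frac{2\rmin}{H}\Big(\frac1k-\frac{|S|}{\Lambda}\Big),\qquad \alpha_k^\circ=\sqrt{r_k^2-(\beta_k^\circ)^2}.
\]
Using $\Lambda\ge|S|(|S|+1)/2$ and $H\ge4$, we obtain
\[
|\beta_k^\circ|\le\frac{\rmin}2,\qquad \sum k\beta_k^\circ=0,\qquad \rmin\le\sum\beta_k^\circ\le2\rmin,\qquad
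\sum k(\beta_k^\circ)^2=\frac{2\rmin}{H}\sum\beta_k^\circ\le\frac{4\rmin^2}{H}.
\]
Since $\alpha_k^\circ\ge r_k-(\beta_k^\circ)^2/\rmin$ and $y\le\sum kr_k$, the number $\ell=\sum k\alpha_k^\circ$ satisfies $\ell\ge y-4\rmin/H$. Hence $y':=\min\{y,\ell\}$ satisfies $0\le y-y'\le4\rmin/H$.

Let $Y$ be the set of real pairs $(\alpha_k,\beta_k)_{k\in S}$ with
\[
\alpha_k^2+\beta_k^2=r_k^2,\qquad \sum k\beta_k=0,\qquad \sum\beta_k\ge\rmin .
\]
We claim that $(\alpha^\circ,\beta^\circ)$ and $(-\alpha^\circ,\beta^\circ)$ are joined by a path in $Y$. Fix $k$. Add $t$ to $\beta_k^\circ$ and subtract $tk/(\Lambda-k)$ from every other $\beta_j^\circ$, which preserves $\sum j\beta_j=0$. Choose the sign of $t$ so that $\sum\beta_j$ does not decrease, and increase $|t|$ until $|\beta_k|=r_k$. Then $|t|\le2\rmax$, so by \eqref{eq:largen} every other $\beta_j$ changes by at most $\rmin/2$ and stays in $[-r_j,r_j]$. Let the $\alpha_j$ follow continuously with their signs fixed. At the end $\alpha_k=0$, so we can retrace the path with the sign of $\alpha_k$ reversed. Doing this for each $k$ proves the claim.

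Along this path, $\sum k\alpha_k$ passes from $\ell$ to $-\ell$, so it equals $y'$ at some $(\alpha,\beta)\in Y$. The configurations $v_k^\pm=\alpha_k\e_1\pm\beta_k\e_2$ then satisfy
\[
F(v^\pm)=y'\e_1,\qquad \Big\|\sum v_k^+-\sum v_k^-\Big\|\ge2\rmin .
\]

\emph{Step 3: conclusion.}
Let $Z$ be the preimage under $F$ of the segment from $y'\e_1$ to $y\e_1$. The set $F(T)$ is connected and rotation invariant, so it contains this segment. Thus $Z$ is compact and maps onto a segment with connected fibers, which implies that $Z$ is connected. On $Z$, consider $v_0(v)=u_0+\sum(u_k-v_k)$. Its norm is less than $\rmin$ at $v=u$, and at least $\rmin$ at one of $v^\pm$. Hence its norm equals $\rmin$ at some $v\in Z$. At that point, $\|F(v)-F(u)\|\le4\rmin/H\le8\rmin/\log n$.
\end{proof}

\subsection{Proof for Lemma~\ref{lem:round}}\label{app:round}

From here on, constants in $O(\cdot)$ depend only on the fixed data. With $\Phi(t)=\exp(A_c(t_f-t))B_c$, we have
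\[
M_i=\int_{(i-1)h}^{ih}\Phi(t)\,dt=h\Phi(ih)+O(h^2),\qquad M_{i+k}=\exp(-khA_c)M_i .
\]

\begin{proof}
It suffices to remove one violation $i$ with terminal error $O(\varepsilon_N)$, without changing $g$ at any other index or the inputs on $R$. We then repeat this at most $n_x$ times.

If $n_u=1$, replace $u_i$ by a point of $\partial\Kmin$. The error is $O(h)$.

Now let $n_u\ge2$ and $n=\lfloor N^{1/4}\rfloor$. Choose $s\in\{-1,1\}$ with $i+sn\in[1,N]_{\mathbb N}$. Let $S$ be the set of $k\in[1,n]_{\mathbb N}$ for which $i+sk$ is neither a violation nor in $R$. At most $n_x-1$ other violations and one element of $R$ are excluded, so $|S|\ge n-n_x$.

For general $g$, put $j=i+s\min S$, so that $|j-i|\le n_x+1$. On the connected set $\partial\Kmin$, consider
\[
f(a)=g(u_i+u_j-a)-g(u_j).
\]
The segment from $u_i$ to $u_j$ meets $\partial\Kmin$ at some $a$. The point $u_i+u_j-a$ lies on the same segment, so $f(a)\le0$ by convexity. Next let $\zeta$ be a subgradient of $g$ at $u_j$, and let $a'\in\partial\Kmin$ minimize $\zeta^\top a'$ over $\Kmin$. Then $f(a')\ge\zeta^\top(u_i-a')\ge0$. Hence $f$ has a zero $v_i\in\partial\Kmin$. Set $v_j=u_i+u_j-v_i$. Then $g(v_j)=g(u_j)$, and the error is $(M_i-M_j)(v_i-u_i)=O(h^2)$.

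For $g=\|\cdot\|$, apply Lemma~\ref{lem:link} to the inputs $u_{i+sk}$, $k\in S\cup\{0\}$, instead. Since $M_{i+sk}=M_i-skhA_cM_i+O(k^2h^3)$, the error is
\[
\sum_{k\in S\cup\{0\}}M_{i+sk}(v_{i+sk}-u_{i+sk})=O\Big(\frac{h^2}{\log n}+n^3h^3\Big)=O\Big(\frac1{N^2\log N}\Big).\qedhere
\]
\end{proof}

\subsection{Proof for Theorem~\ref{thm:gap}(i)}\label{app:gap}

Let $\CC$ be the controllable subspace of $(A_c,B_c)$. It contains the ranges of all $\Phi(t)$ and $M_i$. For every interval $T$ of positive length, the Gramian $W_T=\int_T\Phi\Phi^\top dt$ is positive definite on $\CC$. We write $W$ for $W_{[0,t_f]}$. Three preparatory lemmas are needed.

\begin{lemma}\label{lem:gram}
There are constants $C_2$ and $L_0$ such that the following hold for every $L$, all $N$ sufficiently large in terms of $L$, and every $y\in\CC$.
\begin{itemize}
\item[(a)] If $|R|\le L$, then $y=\sum_{i\notin R}M_id_i$ with $\max\|d_i\|\le C_2\|y\|$.
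\item[(b)] If $L\ge L_0$ and $R=\{j_1,\dots,j_L\}$ with $|j_s-sN/(L+1)|\le n_x+1$, then $y=\sum_{j\in R}M_jw_j$ with $\max\|w_j\|\le C_2\|y\|/(Lh)$.
\end{itemize}
\end{lemma}

\begin{proof}
For an index set $E$, let $Q_E=\sum_{i\in E}M_iM_i^\top$. If $Q_E$ is invertible on $\CC$, the vectors $M_i^\top Q_E^{-1}y$, $i\in E$, represent $y$, and $\|M_i\|=O(h)$. In (a), take $E$ to be the complement of $R$. Then $Q_E/h\to W$ as $N\to\infty$, uniformly in $R$. In (b), as $N\to\infty$, the matrix $Q_R/(Lh^2)$ tends, uniformly in $R$, to the average of $\Phi\Phi^\top$ over the times $st_f/(L+1)$, $s\in[1,L]_{\mathbb N}$. This average tends to $W/t_f$ as $L\to\infty$.
\end{proof}

The next lemma replaces Slater's condition: a single violation on a single grid provides interior points on all fine grids.

\begin{lemma}\label{lem:interior}
Let $\rho\in\{\rmin,\rmax\}$. Suppose that, on some grid, a sequence with values in $\{g\le\rho\}$ has terminal state $\bar x$ and at least one violation. Then there is $\bar r>0$ such that, for all large $N$, some sequence $\bar u$ has $X(\bar u)=\bar x$ and $g\le\rho$ on the closed ball of radius $\bar r$ about each $\bar u_i$.
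\end{lemma}

\begin{proof}
View the given sequence as a control $u(t)$, and let $T$ be the interval of a violation. The control $(1-\delta)u(t)+\delta u^\circ$ satisfies $g\le\rho-\delta(\rho-g(u^\circ))$ everywhere. It misses $\bar x$ by a vector $y\in\CC$ of size $O(\delta)$. Cancel this error by adding $\Phi(t)^\top W_T^{-1}y$ on $T$. On $T$, the control $u$ is constant with $g(u)<\rho$. Thus, for a small fixed $\delta$, we obtain a bounded control that reaches $\bar x$ and satisfies $g\le\bar\rho$ for some $\bar\rho<\rho$.

Average this control over each of the $N$ grid intervals. Jensen's inequality preserves $g\le\bar\rho$. Since $\Phi$ is Lipschitz, the terminal state moves by a vector of $\CC$ whose size is at most a constant times $h$. Lemma~\ref{lem:gram}(a), with $R=\emptyset$, cancels this error by corrections that tend to zero uniformly. The result follows because $g$ is Lipschitz on bounded sets.
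\end{proof}

\begin{lemma}\label{lem:ball}
There is $r_0>0$ such that, for every $v\in U$ and $0<r\le r_0$, the set $U$ contains a closed ball of radius $r$ whose center is within $O(r)$ of $v$.
\end{lemma}

\begin{proof}
Let $\theta=\rmin-g(u^\circ)>0$. If $g(v)\ge(\rmin+\rmax)/2$, put $a=v-s(v-u^\circ)$; convexity gives $g(a)\le\rmax-s\theta$. Otherwise put $a=v+s(v-u^\circ)$; convexity gives $g(a)\ge\rmin+s\theta$. In both cases $|g(a)-g(v)|=O(s)$. Hence $\rmin+s\theta\le g(a)\le\rmax-s\theta$ for all small $s>0$, uniformly in $v$. As $g$ is Lipschitz on bounded sets, $U$ contains a ball about $a$ with radius proportional to $s$.
\end{proof}

\begin{proof}[Proof for Theorem~\ref{thm:gap}(i)]
If no grid has an admissible sequence with a violation, then Problems 1 and 2 coincide for every $N$. Otherwise, Lemma~\ref{lem:interior} with $\rho=\rmax$ gives $\bar r$, a state $\bar x$ with $G(\bar x)=0$, and sequences $\bar u$ for all large $N$. Fix an integer
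\[
L\ge\max\{L_0,\ C_1C_2/(r_0t_f)\},
\]
and put $r=r_0N\varepsilon_N$. For $N\ge3$ we have $r\le r_0$, and $hr=r_0t_f\varepsilon_N$. From now on $L$ is a constant and $N$ is large.

\emph{Step 1: reserving grid points.}
By Theorem~\ref{thm:main}, Problem 2 has an optimal solution $u^*$ with at most $n_x$ violations. We can therefore choose $R$ as in Lemma~\ref{lem:gram}(b) and disjoint from $I(u^*)$. Its elements are more than $\sqrt N$ apart. For $j\in R$, Lemma~\ref{lem:ball} gives a ball in $U$ with radius $r$ and center $a_j$, where $\|a_j-u_j^*\|=O(r)$.

For $0<\delta\le\min\{r,1\}$, let $z=(1-\delta)u^*+\delta\bar u$. The vector $\sum_{j\in R}M_j(z_j-a_j)$ lies in $\CC$ and has size $O(hr)$. By Lemma~\ref{lem:gram}(a), it equals $\sum_{i\notin R}M_id_i$ with $\|d_i\|\le C_3hr$, where $C_3$ is independent of $\delta$ and $N$. Take $\delta=C_3hr/\bar r$, which is permitted for large $N$, and define
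\[
u_j'=a_j\quad(j\in R),\qquad u_i'=z_i+d_i=(1-\delta)u_i^*+\delta\big(\bar u_i+d_i/\delta\big)\quad(i\notin R).
\]
Since $\|d_i/\delta\|\le\bar r$, we have $u'\in\Kmax^N$. Also $X(u')=X(z)=(1-\delta)X(u^*)+\delta\bar x$, so $u'$ is admissible.

The set $X(\Kmax^N)$ is bounded uniformly in $N$, and $m$ is Lipschitz on bounded sets. Each $c_i$ has Lipschitz constant $O(h)$ on $\Kmax$. The sequence $u'$ differs from $u^*$ by $O(r)$ on $R$ and by $O(\delta)$ elsewhere. Therefore
\[
J(u')\le J_2^*+O(\delta+hr)=J_2^*+O(\varepsilon_N).
\]

\emph{Step 2: removing the violations.}
Apply Lemma~\ref{lem:reduce} to $u'$, which leaves at most $n_x$ violations, and then apply Lemma~\ref{lem:round}. Neither step changes the stage costs or the inputs on $R$. We obtain $v\in U^N$ with $v_j=a_j$ on $R$ and $\|X(v)-X(u')\|\le C_1\varepsilon_N$.

\emph{Step 3: restoring the terminal state.}
By Lemma~\ref{lem:gram}(b), $X(u')-X(v)=\sum_{j\in R}M_jw_j$ with
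\[
\|w_j\|\le\frac{C_1C_2\,\varepsilon_N}{Lh}=\frac{C_1C_2}{Lr_0t_f}\,r\le r .
\]
Replace $v_j$ by $a_j+w_j\in U$ for $j\in R$. The resulting sequence lies in $U^N$ and has terminal state $X(u')$, so it is feasible for Problem 1. Its cost is at most $J(u')+O(hr)\le J_2^*+O(\varepsilon_N)$.
\end{proof}

\subsection{Proof for Theorem~\ref{thm:gap}(ii)}\label{app:long}

\begin{proof}
We may assume that, on some grid, Problem 2 is long-horizon and has an optimal solution with a violation, since otherwise there is nothing to prove. This solution has values in $\Kmin$, and its terminal state $\bar x$ minimizes $m$ on $\{G=0\}$. Lemma~\ref{lem:interior} with $\rho=\rmin$ gives $\bar r$ and $\bar u$. It suffices to find, for all large $N$, a sequence in $(\partial\Kmin)^N$ with terminal state $\bar x$, because such a sequence has cost $J_0$. If $\CC=\{0\}$, any sequence will do, so let $q=\dim\CC\ge1$.

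\emph{Step 1: curves in $\partial\Kmin$.}
Let $\psi$ be the gauge of $\Kmin-u^\circ$. It is Lipschitz, positively homogeneous and differentiable almost everywhere. Suppose that $\psi$ is differentiable at $z$, that $\psi(z)=1$, and that $w\perp\nabla\psi(z)$. Then
\[
\omega(s)=u^\circ+\frac{z+sw}{\psi(z+sw)}
\]
is, for small $|s|$, a continuous curve in $\partial\Kmin$ with $\omega'(0)=w$. These vectors $w$ span $\R^{n_u}$. Otherwise all the hyperplanes $\nabla\psi(z)^\perp$ would coincide. Since $n_u\ge2$, the function $\psi$ would then be constant along a nonzero direction, contradicting the boundedness of $\Kmin$.

We can thus choose such curves $\omega_1,\dots,\omega_q$ and times $\tau_a\in(0,t_f)$ for which the vectors $\Phi(\tau_a)\omega_a'(0)$ form a basis of $\CC$. By continuity, the times can be taken distinct. Put $j_a=\lceil\tau_a/h\rceil$ and $R=\{j_1,\dots,j_q\}$.

\emph{Step 2: the curves produce all displacements of size up to a constant times $h$.}
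For $s\in\R^q$ near zero, define
\[
\Psi_N(s)=\frac1h\sum_{a=1}^qM_{j_a}\big(\omega_a(s_a)-\omega_a(0)\big)\in\CC .
\]
As $N\to\infty$, these maps converge uniformly to $\Psi(s)=\sum_a\Phi(\tau_a)(\omega_a(s_a)-\omega_a(0))$, whose derivative $D\colon\R^q\to\CC$ at zero is invertible. Choose $r>0$ such that $\|s-D^{-1}\Psi(s)\|\le r/3$ for $\|s\|\le r$. For large $N$ and $y\in\CC$ with $\|D^{-1}y\|\le r/3$, the continuous map $s\mapsto s-D^{-1}(\Psi_N(s)-y)$ sends the ball $\|s\|\le r$ into itself. By Brouwer's theorem it has a fixed point, at which $\Psi_N(s)=y$.

\emph{Step 3: conclusion.}
Replace $\bar u_{j_a}$ by $\omega_a(0)$ for each $a$. Cancel the resulting $O(h)$ terminal error at the other indices by Lemma~\ref{lem:gram}(a). For large $N$, the corrections are smaller than $\bar r$, so all inputs stay in $\Kmin$. Lemmas~\ref{lem:reduce} and~\ref{lem:round} now give $v\in(\partial\Kmin)^N$ with $v_{j_a}=\omega_a(0)$ and $\|\bar x-X(v)\|=O(h^2)$. The vector $y=(\bar x-X(v))/h$ lies in $\CC$ and has size $O(h)$. By Step 2, $y=\Psi_N(s)$ for some $s$. Replacing $v_{j_a}$ by $\omega_a(s_a)$ gives the required sequence.
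\end{proof}

\end{document}
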